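\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{quest}[subsection]{Question}

\begin{document}
\title[Dual complexes of complete intersections]{Torsion, norm divisors, and dual complexes of complete intersection singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

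\begin{abstract}
The dual complex of a resolution of an isolated complete intersection singularity of dimension $n\ge 3$ is simply connected, and its rational homology is that of a bouquet of $(n-1)$-spheres. We prove the converse: after adding $(n-1)$-spheres, every finite complex of dimension at most $n-1$ with these two properties occurs. For hypersurface singularities we realize every simply connected Postnikov section with finite homotopy groups. We also obtain the corresponding classification of simply connected boundary complexes of smooth affine varieties.
\end{abstract}

\maketitle

Let $(X,0)$ be an isolated complex singularity of dimension $n$, and choose a resolution whose exceptional divisor has simple normal crossings. The dual complex of this divisor has a vertex for each component, and a $k$-simplex for each connected component of an intersection of $k+1$ components. Its dimension is at most $n-1$. Its homotopy type, which we denote by $\Sigma(X,0)$, is independent of the resolution \cite{ks,step06,th,payne,abw}. In this paper we determine which homotopy types come from complete intersections, up to spheres of the top dimension.

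\begin{thm}\label{thm:icis}
Let $n\ge 3$, and let $K$ be a finite complex of dimension at most $n-1$. The following are equivalent.
\begin{enumerate}
\item There is an isolated complete intersection singularity $(X,0)$ of dimension $n$ such that
$$\Sigma(X,0)\simeq K\vee S^{n-1}\vee\dots\vee S^{n-1}$$
for some finite number of spheres.
\item $K$ is simply connected, and $\tilde H_i(K,\Q)=0$ for $i\le n-2$.
\end{enumerate}
\end{thm}

The new part is that (2) implies (1). It shows, for instance, that the groups $H_2,\dots,H_{n-2}$ of the dual complex can be any finite abelian groups.

Some background will explain why one might have expected the opposite. By Milnor \cite{milnor} and Hamm \cite{hamm}, the link of an isolated complete intersection singularity is $(n-2)$-connected. The dual complex was known to inherit two consequences of this. Stepanov \cite[Thm.~3.1]{step08} proved that it is simply connected for $n\ge3$; he treats hypersurfaces, but uses only that the link is simply connected. Arapura, Bakhtary and W{\l}odarczyk \cite[Cor.~3.2]{abw} proved that its reduced rational cohomology vanishes below degree $n-1$, for every normal isolated Cohen--Macaulay singularity. Their argument goes through Deligne's weight filtration and gives no information on torsion. This leaves the following question.

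\begin{quest}\label{q:bouquet}
Is the dual complex of an isolated hypersurface or complete intersection singularity of dimension $n$ a bouquet of $(n-1)$-spheres?
\end{quest}

This is a case of a problem raised by Payne \cite[\S1]{payne}, who asks which homotopy types arise from Cohen--Macaulay singularities and from affine varieties, and when they are bouquets. The answer is yes for $n=3$, by Stepanov's theorem. It is yes for hypersurfaces that are general with respect to their Newton polyhedra \cite[Thm.~8.2]{payne}. It is also yes for rational complete intersections, since these are log terminal, and de Fernex, Koll\'ar and Xu \cite{dfkx} proved that log terminal singularities have contractible dual complexes; see \cite{burke} for a recent extension. In the other direction, Kapovich and Koll\'ar \cite{kk,kollar} realize every connected finite complex by a normal singularity, and every $\Q$-acyclic one by a rational singularity. Their constructions do not provide complete intersections.

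The answer to Question \ref{q:bouquet} is negative as soon as $n\geq 4$, already for hypersurfaces.

\begin{thm}\label{thm:H2}
For every $n\ge4$ and every finite abelian group $A$, there is an isolated hypersurface singularity $(X,0)$ of dimension $n$ with $H_2(\Sigma(X,0),\Z)\cong A$.
\end{thm}

In large dimension, hypersurfaces realize much more. By the \emph{$d$-type} of a space we mean its $d$th Postnikov section, obtained by killing the homotopy groups above degree $d$.

\begin{thm}\label{thm:hyp}
Fix $d\ge2$. For all $n$ outside a set of density zero depending only on $d$, the $d$-types of the dual complexes of isolated hypersurface singularities of dimension $n$ are exactly the simply connected $d$-types with finite homotopy groups.
\end{thm}

Theorem \ref{thm:icis} is deduced from Theorem \ref{thm:hyp}. The same deduction classifies the simply connected boundary complexes of smooth affine varieties (Theorem \ref{thm:affine}). We do not know whether the extra spheres in Theorem \ref{thm:icis} can be removed, or whether one can take $d=n-2$ in Theorem \ref{thm:hyp}.

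Here is the idea of the construction. A simply connected space with finite homotopy groups agrees, in any given range, with the quotient of a highly connected complex by a finite group. We realize such a quotient as the dual complex of the exceptional divisor $E$ of a modification of $\PP^n$. Using an \'etale cover of $E$, we find an ample divisor in $E$ whose weight zero cohomology vanishes in low degrees, although that of $E$ does not. It is essentially the norm of a general ample divisor on the cover. It extends to a hypersurface $Y\subset\PP^n$ that retains the topology of $E$, and $X$ is a perturbation of a multiple of the cone over $Y$.

Several of the ingredients have precedents. Quotients by finite groups were used to make the integral Lefschetz theorem fail for Berkovich spaces in \cite[\S5]{payne15}, and to produce an affine variety with boundary complex $\R\PP^{n-1}$ in an example of Koll\'ar given in \cite{payne}. The perturbation of a cone is modelled on Luengo's superisolated singularities \cite{luengo}. Finite simplicial groups as models for homotopy types are due to Ellis \cite{ellis}. The study of dual complexes by hyperplane sections goes back to Danilov \cite{danilov}.

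Section 1 sets up weight zero cohomology with integer coefficients. Section 2 computes the dual complex of a perturbed divisor. Section 3 introduces norm divisors and proves Theorem \ref{thm:H2}. Section 4 contains the topology and group theory needed for Theorem \ref{thm:hyp}, which is proved in Section 5. Complete intersections and affine varieties are treated in Section 6.

Varieties are reduced and quasi-projective over $\C$, and coefficients are in $\Z$ unless stated otherwise. SNC stands for simple normal crossings. The strata of an SNC divisor $D$ are the components of the intersections of its components, and $\Sigma_D$ is its dual complex. For a closed projective subset $Z\subset V$, we write $\Sigma(V,Z)$ for the dual complex of the preimage of $Z$ under a proper birational morphism $V'\to V$, where $V'$ is smooth and the preimage is an SNC divisor. Its homotopy type does not depend on $V'$, even if $V'\to V$ is not an isomorphism over $V-Z$ \cite[\S1]{payne}, \cite[\S7]{abw}. When $V$ is projective and $V-Z$ is smooth, it is the \emph{boundary complex} of $V-Z$. A map is $k$-connected if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$.

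\section{Weight zero cohomology with integer coefficients}

For a variety $U$, let $U^{\an}$ be its Berkovich space for the trivial absolute value on $\C$. We put
$$h^i(U)=H^i_c(U^{\an},\Z),$$
and write $\tilde h^i(U)$ for the reduced groups when $U$ is projective. These groups are an integral form of $W_0H^i_c(U,\Q)$; other approaches to them can be found in \cite{gs,burke}. We need only the following standard properties \cite{berk}, \cite[\S3]{th}.

\begin{enumerate}
\item[(H1)] $U^{\an}$ is locally compact and Hausdorff, and it is compact if $U$ is projective. A closed subset $Z\subset U$ gives an exact sequence
$$\dots\to h^i(U-Z)\to h^i(U)\to h^i(Z)\to h^{i+1}(U-Z)\to\cdots.$$
Finite morphisms induce proper maps with finite fibres, and $(U/\Gamma)^{\an}=U^{\an}/\Gamma$ for a finite group $\Gamma$.
\item[(H2)] If $U$ is smooth, connected and projective, then $U^{\an}$ is contractible.
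\item[(H3)] If $W$ is smooth, $\mu:W'\to W$ is a composition of blow-ups with smooth centres, and $Z\subset W$ is locally closed, then $\mu^*:h^i(Z)\to h^i(\mu^{-1}Z)$ is an isomorphism.
\end{enumerate}
Property (H3) follows from proper base change, because the fibres of a smooth blow-up are projective spaces, and these have contractible Berkovich spaces over any complete valued field.

Let a finite group $\Gamma$ act freely on a projective variety $T$. By a \emph{stratification} of $T$ we mean a finite $\Gamma$-stable set $P$ of smooth irreducible closed subvarieties covering $T$, such that the intersection of any two is a union of members of $P$. We order $P$ by inclusion and write $|P|$ for its order complex.

\begin{lemma}\label{lem:poset}
There is an isomorphism $h^*(T/\Gamma)\cong H^*(|P|/\Gamma)$. It is compatible with pullback along an equivariant morphism $\phi:T\to T_1$ and an equivariant strictly increasing map of stratifications $u:P\to P_1$, provided $\phi(x)\subset u(x)$ for all $x\in P$.
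\end{lemma}

\begin{proof}
Let $T_k$ be the disjoint union, over all chains $x_0\subsetneq\dots\subsetneq x_k$ in $P$, of the varieties $x_0$. The quotient $T_k/\Gamma$ is smooth and projective, and its components correspond to the $k$-simplices of $|P|/\Gamma$. The finite maps $\epsilon_k:T_k/\Gamma\to T/\Gamma$ give a complex of sheaves on $(T/\Gamma)^{\an}$,
$$0\to\Z\to\epsilon_{0*}\Z\to\epsilon_{1*}\Z\to\cdots.$$
For $y\in T^{\an}$, let $P_y$ be the set of $x\in P$ with $y\in x^{\an}$, and let $\Gamma_y$ be the stabilizer of $y$. The stalk of the complex at the image of $y$ is the augmented cochain complex of $|P_y|/\Gamma_y$. This space is a cone, because $P_y$ has a least element. Hence the complex is exact. By (H1) and (H2), the sheaves $\epsilon_{k*}\Z$ are acyclic, and their global sections form the cochain complex of $|P|/\Gamma$. The whole construction is functorial in $(\phi,u)$.
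\end{proof}

\begin{cor}\label{cor:dual}
\begin{enumerate}
\item[]
\item For a projective SNC divisor $D$ we have $h^*(D)\cong H^*(\Sigma_D)$, compatibly with restriction to a sum of components of $D$.
\item If $W$ is smooth and $Z\subset W$ is projective and nowhere dense, then $h^*(Z)\cong H^*(\Sigma(W,Z))$.
\item If $V$ is projective and irreducible and $V-Z$ is smooth and nonempty, then $h^i(V-Z)\cong\tilde H^{i-1}(\Sigma(V,Z))$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply the lemma to the strata of $D$; their order complex is the barycentric subdivision of $\Sigma_D$. Then (2) follows from (H3). For (3), apply (H1) and (H2) to a log resolution that is an isomorphism over $V-Z$.
\end{proof}

\section{Perturbation of divisors}

The next proposition extends a divisor in $E$ to a divisor that is smooth outside $E$, with control on the dual complex. We shall use it twice, first to construct $Y$ and then to construct $X$.

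\begin{prop}\label{prop:perturb}
Let $W$ be a smooth variety, and let $E\subset W$ be a projective SNC divisor, defined by the section $t$ of $\OO(E)$. Let $f$ be a section of a line bundle $L$ that does not vanish identically on any stratum of $E$. Put $T=E\cap\{f=0\}$. For $a\gg0$, let $\Lambda\subset H^0(W,L^a(-E))$ be a finite-dimensional subspace without base points. Then every dense open subset of $\Lambda$ contains a section $g$ for which
$$V=\{f^a+tg=0\}$$
is smooth outside $E$ and has the following properties.
\begin{enumerate}
\item $H^*(\Sigma(V,T))\cong h^*(T)$.
\item If $E$ is irreducible, there is a map $\Sigma(E,T)\to\Sigma(V,T)$ inducing isomorphisms on homology.
\end{enumerate}
\end{prop}

\begin{proof}
{\bf Step 1.} Choose a composition $\mu:W'\to W$ of blow-ups with smooth centres lying over $\{f=0\}$, such that $\Theta=\mu^{-1}(E\cup\{f=0\})$ is SNC and the ideal $(f,t)$ becomes invertible. The components of $\Theta$ are of three kinds.
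\begin{itemize}
\item The first kind are the strict transforms of the components of $E$. They have $\ord f=0$ and $\ord t=1$.
\item The second kind have $\ord f>0$ and $\ord t>0$. Their union is $\mu^{-1}(T)$.
\item The third kind have $\ord f>0$ and $\ord t=0$.
\end{itemize}
Since $(f,t)$ is invertible, a component of the first kind never meets one of the third. Take $a$ larger than the order of $t$ along every component.

Let $g\in\Lambda$ be general and put $H=\{g=0\}$. By Bertini's theorem, $V-E$ is smooth, $H$ is smooth and transversal to $E$, and $\Theta+\mu^*H$ is SNC. We may also assume that $H$ contains no component of $\{f=0\}$, and that $f$ does not vanish identically on any stratum of $E\cap H$. On the cone complex of $\Theta+\mu^*H$ we have the functions
$$\varphi=a\ord f,\qquad \tau=\ord t,\qquad \gamma=\ord g,$$
which are linear on each cone. We use the same letters on the dual complex. The function $\ell=\varphi-\tau-\gamma$ equals $-1$ on the vertices of the first kind and on those coming from $H$, and it is positive on all other vertices.

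{\bf Step 2.} We claim that
$$\Sigma(V,T)\simeq B:=\{\varphi=\tau+\gamma,\ \tau>0\}.$$
Take a unimodular subdivision of the cone complex in which the wall $\{\ell=0\}$ is a union of cones, and let $W''\to W'$ be the associated toroidal modification \cite{kkms}. The rational function $\psi=f^a/tg$ is a morphism $W''\to\PP^1$. After multiplying $g$ by a general scalar, $V''=\psi^{-1}(-1)$ is smooth and transversal to all strata. It maps properly and birationally to $V$.

Let $O_\rho$ be the open stratum of a nonzero cone $\rho$ of the subdivision. If $\rho$ is not contained in the wall, then $\psi$ is $0$ or $\infty$ on $O_\rho$, and $V''$ misses $O_\rho$. Suppose that $\rho$ is contained in the wall, and let $\rho'$ be the smallest cone of the original complex containing it. Then $O_\rho$ is a torsor under a torus over $O_{\rho'}$, and on each fibre $\psi$ is a constant multiple of the character $\ell$. Since $\ell$ vanishes at an interior point of $\rho'$, it equals $-1$ on some vertex of $\rho'$. So this character is primitive. Thus $V''\cap O_\rho$ is a torsor over $O_{\rho'}$ under a connected subtorus, and it is nonempty and irreducible.

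It follows that the toroidal boundary cuts on $V''$ an SNC divisor whose cone complex is the wall. The preimage of $T$ consists of the components with $\tau>0$. The subcomplex spanned by these vertices is a deformation retract of $B$, which proves the claim.

{\bf Step 3.} Let $R$ be either $W$ or $H$. In the dual complex of the divisor cut by $\Theta$ on $\mu^{-1}(R)$, put
$$B_R=\{\varphi=\tau\},\qquad U_R=\{\varphi\ge\tau>0\}.$$
We claim that $H_*(U_R,B_R)=0$. The set $\{\tau>0\}$ is the union of its closed subsets $U_R$ and $\{\varphi\le\tau\}$, which meet in $B_R$. By excision, it suffices to show that $\{\varphi\le\tau\}\to\{\tau>0\}$ is a homology equivalence.

Let $E'$ be the strict transform of $E$. By linear retractions, these two sets are equivalent to the dual complexes of $E'\cap\mu^{-1}(R)$ and of $\mu^{-1}(E\cap R)$, respectively. Consider
$$h^*(E\cap R)\to h^*(\mu^{-1}(E\cap R))\to h^*(E'\cap\mu^{-1}(R)).$$
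The first arrow is an isomorphism by (H3). No stratum of $E\cap R$ lies in $\{f=0\}$, and no stratum of $E'\cap\mu^{-1}(R)$ lies in another component of $\Theta$. So $\mu$ matches these strata bijectively, and the composite is an isomorphism by Lemma \ref{lem:poset}. Hence the second arrow is an isomorphism, and the claim follows from Corollary \ref{cor:dual}.

{\bf Step 4.} The part of $B$ where $\gamma=0$ is $B_W$. The rest of $B$ is parametrized by $U_H-B_H$, by setting $\gamma=\varphi-\tau$. In other words, $B$ is obtained by attaching $U_H$ to $B_W$ along the natural map $B_H\to B_W$. By Step 3, both inclusions
$$B\supset B_W\subset U_W$$
are homology equivalences. No simplex has vertices of both the first and the third kind. Therefore $U_W$ retracts linearly onto the subcomplex spanned by the vertices of the second kind, which is $\Sigma(W,T)$. Corollary \ref{cor:dual}(2) now gives (1).

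If $E$ is irreducible, there is a single vertex of the first kind, and $B_W$ is homeomorphic to its link. This link is $\Sigma(E,T)$, so (2) follows.
\end{proof}

\begin{cor}\label{cor:cone}
For any hypersurface $Y\subset\PP^n$ with $n\ge3$, there is an isolated hypersurface singularity $(X,0)$ of dimension $n$ with $\Sigma(X,0)\simeq\Sigma(\PP^n,Y)$. This complex is simply connected.
\end{cor}

\begin{proof}
Let $\Phi$ be an equation of $Y$, of degree $e$. Apply the proposition to the blow-up $W$ of $\C^{n+1}$ at the origin, with $E=\PP^n$ and $f$ the pullback of $\Phi$. Take $\Lambda$ to be the space of forms of degree $ae+1$. Then $V$ is the strict transform of $X=\{\Phi^a+g=0\}$, which is smooth outside $0$. We obtain a homology equivalence $\Sigma(\PP^n,Y)\to\Sigma(X,0)$.

The target is simply connected by Stepanov's theorem. For the source, take a log resolution that is an isomorphism over the affine variety $\PP^n-Y$. Its boundary divisor is simply connected by the Lefschetz theorem, and the fundamental group of an SNC divisor surjects onto that of its dual complex. So the map is a homotopy equivalence.
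\end{proof}

\begin{cor}\label{cor:extend}
Let $\mu:W\to\PP^n$ be a composition of smooth blow-ups whose exceptional divisor $E$ is SNC, and put $Z=\mu(E)$. Let $f$ be a section of an ample line bundle $L$ on $W$ that does not vanish identically on any stratum of $E$. Put $T=E\cap\{f=0\}$. Then there is a hypersurface $Y\subset\PP^n$ containing $Z$ such that
$$h^i(Y-Z)\cong\tilde h^{i-1}(T)\quad\text{for all } i.$$
\end{cor}

\begin{proof}
Take $a$ so large that $L^a(-E)$ is very ample, and apply the proposition with the complete linear system. By Bertini's theorem we may assume that $V$ is irreducible. Being ample, $V$ meets every positive-dimensional fibre of $\mu$. So $Y=\mu(V)$ contains $Z$, and $Y-Z\cong V-T$. Now use Corollary \ref{cor:dual}(3).
\end{proof}

\section{Norm divisors}

Let $\pi:\tilde E\to E$ be an \'etale Galois cover of projective varieties with group $\Gamma$. Let $M$ be an ample line bundle on $E$ such that $M\otimes\pi_*\OO_{\tilde E}$ is globally generated. For a section $s$ of $\pi^*M$, the product of the translates of $s$ descends to a section $\Nm(s)$ of $M^{|\Gamma|}$. We call its zero set $N\subset E$ the \emph{norm divisor} of $s$. Its preimage is the union of the translates $N_\gamma=\gamma\cdot\{s=0\}$. For $J\subset\Gamma$ we put $N_J=\bigcap_{\gamma\in J}N_\gamma$, and we let $\Delta^J$ be the simplex with vertex set $J$.

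\begin{lemma}\label{lem:bertini}
Let $B\subset\tilde E$ be a smooth irreducible closed subvariety, and let $s$ be general. For every $J\subset\Gamma$, the intersection $B\cap N_J$ is smooth of codimension $|J|$ in $B$. It is irreducible if $|J|<\dim B$, finite and nonempty if $|J|=\dim B$, and empty if $|J|>\dim B$.
\end{lemma}

\begin{proof}
Sections of $\pi^*M$ take arbitrary values on any fibre of $\pi$. Hence the pairs $(x,s)$ with $x\in B$ and $s(\gamma^{-1}x)=0$ for all $\gamma\in J$ form a vector subbundle of corank $|J|$ in the trivial bundle over $B$. Generic smoothness of its projection to the space of sections gives smoothness and the codimension. The rest follows by induction on $|J|$, because an ample divisor in a positive-dimensional projective variety is nonempty, and it is connected if the variety is irreducible of dimension at least two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H2}]
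Write $A=\bigoplus\Z/a_i$. Let $e$ be the least common multiple of $1,\dots,n-2$, and put $\Gamma=\bigoplus\Z/a_ie$. Choose a smooth projective curve $C\subset\PP^n$ with a connected \'etale $\Gamma$-cover. Let $W$ be the blow-up of $\PP^n$ along $C$. The cover pulls back to a connected cover $\tilde E\to E$ of the exceptional divisor.

Take a sufficiently high power $L$ of an ample line bundle on $W$, and let $N$ be a general norm divisor for $M=L|_E$. By Serre vanishing, $\Nm(s)$ extends to a section of $L^{|\Gamma|}$ on $W$. Corollary \ref{cor:extend} gives a hypersurface $Y\supset C$ with
$$\tilde h^i(Y)\cong h^i(Y-C)\cong\tilde h^{i-1}(N),$$
where the first isomorphism holds by (H2).

The components of the sets $N_J$, for $J\neq\emptyset$, form a stratification $P$ of $\pi^{-1}(N)$. Let $(X,0)$ be given by Corollary \ref{cor:cone}. By Lemma \ref{lem:poset} and Corollary \ref{cor:dual}, we have $\tilde H^i(\Sigma(X,0))\cong\tilde H^{i-1}(|P|/\Gamma)$ for all $i$. Since these are finite complexes, it follows that
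$$H_2(\Sigma(X,0))\cong H_1(|P|/\Gamma).$$

By Lemma \ref{lem:bertini}, $|P|$ is the $(n-2)$-skeleton of $\Delta^\Gamma$, with its $(n-2)$-simplices repeated. As $n\ge4$, it is simply connected. By Armstrong's theorem \cite{armstrong}, $\pi_1(|P|/\Gamma)$ is the quotient of $\Gamma$ by the subgroup generated by the elements with a fixed point in $|P|$. These are the elements that preserve some stratum.

A nontrivial element preserves no zero-dimensional stratum, because the action on $\tilde E$ is free. If it preserves $N_J$ with $|J|\le n-2$, then it acts freely on $J$, so its order is at most $n-2$. Conversely, an element of order at most $n-2$ preserves $N_J$, where $J$ is the subgroup that it generates. The elements of order at most $n-2$ generate the $e$-torsion subgroup $\Gamma[e]$. Thus $\pi_1(|P|/\Gamma)=\Gamma/\Gamma[e]\cong A$.
\end{proof}

\begin{ex}
For $n=4$, one can run this construction with an elliptic curve $C$ and $\Gamma=\Z/3$. Then $|P|$ is the boundary of a triangle with several discs attached to it, and $\Gamma$ acts freely. The result is a hypersurface singularity in $\C^5$ whose link is $2$-connected and whose dual complex has $H_2=\Z/3$.
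\end{ex}

\section{Quotients of highly connected complexes}

In this section there is no algebraic geometry. We use \cite{may} as a reference for simplicial groups. Recall that a simplicial group $\cG$ acts freely on a contractible Kan complex $W\cG$, with $(W\cG)_k=\cG_k\times\dots\times\cG_0$, and that the quotient $\overline W\cG$ is its classifying space. The first lemma is the simply connected case of a theorem of Ellis \cite{ellis}. We include a proof for completeness.

\begin{lemma}[Ellis]\label{lem:ellis}
Let $K$ be a simply connected $d$-type with finite homotopy groups. Then $K\simeq\overline W\cG$ for a simplicial group $\cG$ that is finite in each degree and has $\cG_0=1$.
\end{lemma}

\begin{proof}
Represent $K$ by a minimal Kan complex. This is finite in each degree, with a single simplex in degrees $0$ and $1$. Its loop group $\cF$ is therefore finitely generated and free in each degree, and $\cF_0=1$. We construct degreewise finite quotients $\cG^{k}$ of $\cF$ such that $\pi_i\cF\cong\pi_i\cG^{k}$ for $i\le k$ and $\pi_i\cG^{k}=0$ for $i>k$. Then $\cG=\cG^{d-1}$ has the required properties.

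Start with $\cG^{0}=1$. Given $\cG^{k-1}$, let $\cR$ be the kernel of $\cF\to\cG^{k-1}$. It is finitely generated and free in each degree. It is also $(k-1)$-connected, and $\pi_k\cR=\pi_k\cF$ is finite, say of order $e$. By the Hurewicz theorem for free simplicial groups, $\cR\to\cR/[\cR,\cR]$ is an isomorphism on $\pi_i$ for $i\le k$. The same then holds for $\cR\to\cR/[\cR,\cR]\cR^e$, by the universal coefficient theorem. Thus $\cF\to\cF/[\cR,\cR]\cR^e$ is an isomorphism on $\pi_i$ for $i\le k$, and its target is degreewise finite. Let $\cG^{k}$ be the $k$th Moore--Postnikov quotient of this target.
\end{proof}

For a simplicial set $Q$ and $1\le r\le\infty$, let $Q\langle r\rangle$ be the $\Delta$-complex whose $k$-simplices are the pairs $(I,q)$, where $q\in Q_k$ and $I=\{i_0<\dots<i_k\}$ is a set of positive integers that are at most $r$. The $j$th face is $(I-\{i_j\},d_jq)$. Forgetting $I$ gives a map $Q\langle r\rangle\to|Q|$. For $r=\infty$ this is a construction of Segal \cite{segal}.

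\begin{lemma}\label{lem:colour}
If $Q$ is a Kan complex, then $Q\langle r\rangle\to|Q|$ is $(r-1)$-connected.
\end{lemma}

\begin{proof}
For a vertex $v$ of $Q$, let $Q_{/v}$ be the simplicial set whose $k$-simplices are the $(k+1)$-simplices of $Q$ with last vertex $v$. It is a contractible Kan complex, and deleting the last vertex is a Kan fibration $Q_{/v}\to Q$. The complex $Q\langle r+1\rangle$ is obtained from $Q\langle r\rangle$ by attaching a cone along $Q_{/v}\langle r\rangle\to Q\langle r\rangle$ for each $v$.

We first show, by induction on $r$, that $Q\langle r\rangle$ is $(r-2)$-connected when $Q$ is contractible. The case $r=1$ is clear. Assuming the statement for $r$, the description above shows that $Q\langle r\rangle\to Q\langle r+1\rangle$ is $(r-1)$-connected, for every Kan complex $Q$. If $Q$ is contractible, then $Q_{/v}\to Q$ has a section, so this inclusion is also null-homotopic. Thus $Q\langle r+1\rangle$ is $(r-1)$-connected, which completes the induction.

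It follows that $Q\langle r\rangle\to Q\langle\infty\rangle$ is $(r-1)$-connected for every Kan complex $Q$. It remains to see that $Q\langle\infty\rangle\to|Q|$ is an equivalence, and this holds for every simplicial set. Indeed, both sides commute with colimits and take inclusions to cofibrations, so it suffices to treat $Q=\Delta^k$. In that case every finite subcomplex of $Q\langle\infty\rangle$ lies in a cone, obtained by adjoining a large integer labelled by the last vertex of $\Delta^k$.
\end{proof}

\begin{prop}\label{prop:quotient}
Let $K$ be a simply connected $d$-type with finite homotopy groups, and let $m\ge1$. There is a finite group $G$, acting on a finite simplicial complex $\Xi$ of dimension $m+1$, such that
\begin{enumerate}
\item $\Xi$ is $m$-connected;
\item $G$ fixes a vertex $v_0$ of $\Xi$;
\item there is an $(m+1)$-connected map $\Xi/G\to K$.
\end{enumerate}
\end{prop}

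\begin{proof}
Take $\cG$ as in Lemma \ref{lem:ellis}, and put $G=\cG_{m+1}$. Each nonempty subset $I\subset\{1,\dots,m+2\}$ is a face of $\Delta^{m+1}$, and so it gives a surjection $G\to\cG_{|I|-1}$. Let $G$ act on the simplices $(I,q)$ of $(W\cG)\langle m+2\rangle$ through these surjections. This action commutes with the face maps, and its quotient is $(\overline W\cG)\langle m+2\rangle$. It fixes every vertex, since $\cG_0=1$. Let $\Xi$ be the barycentric subdivision of $(W\cG)\langle m+2\rangle$. Then (1) and (3) follow from Lemma \ref{lem:colour}.
\end{proof}

As we saw in Section 3, the elements of small order of the Galois group always preserve some strata of a norm divisor. The next two lemmas will control their effect.

\begin{lemma}\label{lem:order}
For every finite group $G$ and every $n\geq 1$, there is a surjection of finite groups $\Gamma\to G$ whose kernel contains all elements of $\Gamma$ of order at most $n$.
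\end{lemma}

\begin{proof}
Write $G=F/R$ with $F$ free of finite rank. Put $e=|G|^n$ and $\Gamma=F/[R,R]R^e$. Suppose that $x\in F$ has order $k>1$ in $G$. The subgroup $\langle x,R\rangle$ is free, so its map onto $\langle x,R\rangle/R=\Z/k$ lifts to a homomorphism $\chi$ to $\Z$, with $\chi(x)\equiv1\pmod k$. Since $\chi(R)\subset k\Z$, we have $\chi([R,R]R^e)\subset ke\Z$. Let $p$ be a prime dividing $k$. If $x^b=1$ in $\Gamma$, then $p^n$ divides $b\chi(x)$, and hence divides $b$. So the order of $x$ in $\Gamma$ is at least $2^n>n$.
\end{proof}

\begin{lemma}\label{lem:simplex}
Let a finite group $H$ act freely on a finite nonempty set $J$. Suppose that $|J|/p^k\ge m+3$ whenever $p$ is prime, $k\ge0$ and $p^k$ divides $|J|$. Then
$$H^i(\Delta^J/H,\partial\Delta^J/H)=0\quad\text{for } i\le m+1.$$
\end{lemma}

\begin{proof}
By the transfer for orbit spaces \cite[III.2]{bredon}, the localization of this group at $p$ injects into the corresponding group for a Sylow $p$-subgroup of $H$. So we may assume that $H$ is a $p$-group. Then $H$ has $r\ge m+3$ orbits on $J$. The space $\Delta^J/\partial\Delta^J$ is the one-point compactification of the reduced permutation representation, whose invariant subspace has dimension $r-1$. Its quotient by $H$ is therefore an $(r-1)$-fold suspension, and $r-1\ge m+2$.
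\end{proof}

\section{Hypersurface singularities}

Fix $d\ge2$ and put $m=d+1$. We call $n$ \emph{admissible} if $n\ge2m+7$, and no integer $j$ with $n-m-2\le j\le n-1$ is the product of a prime power and a positive integer at most $m+2$. Since the prime powers have density zero, the admissible integers have density one.

\begin{thm}\label{thm:projective}
Let $n$ be admissible, and let $K$ be a simply connected $d$-type with finite homotopy groups. Then there is a hypersurface $Y\subset\PP^n$ such that $\Sigma(\PP^n,Y)$ has $d$-type $K$.
\end{thm}

\begin{proof}
Take $G$, $\Xi$ and $v_0$ as in Proposition \ref{prop:quotient}, and $\Gamma\to G$ as in Lemma \ref{lem:order}. Let $\Xi'$ be the barycentric subdivision of $\Xi$. The group $\Gamma$ acts on it through $G$, and an element that preserves a simplex of $\Xi'$ fixes it pointwise.

{\bf Step 1.} We realize $\Xi/G$ as a dual complex. Let $\cV$ be the vertex set of $\Xi$, together with one further element $*$ fixed by $G$. Let $\Pi$ be the permutohedral variety of $\cV$, that is, the blow-up of $\PP(\C^{\cV})$ along all coordinate subspaces in order of increasing dimension. It is smooth and projective, of dimension at least $m+2$, and $G$ acts on it. Its toric divisors $\Pi_I$ are indexed by the nonempty proper subsets $I\subset\cV$. A set of these divisors has nonempty intersection exactly when the indices form a chain, and the intersection is then irreducible.

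Thus the sum of the $\Pi_I$, taken over the simplices $I$ of $\Xi$, has dual complex $\Xi'$. The divisor $\Pi_{\{v_0,*\}}$ is $G$-invariant, and among these $\Pi_I$ it meets only $\Pi_{\{v_0\}}$.

Let $\tilde C$ be a smooth connected projective curve with a free action of $\Gamma$. Let $S$ be a general linear section of dimension $m+3$ of the smooth projective variety $(\tilde C\times\Pi)/\Gamma$, and let $\tilde S\subset\tilde C\times\Pi$ be its preimage. The sum of the $\Pi_I$ cuts a divisor $\tilde D$ on $\tilde S$, and $\Pi_{\{v_0,*\}}$ cuts a divisor $\tilde D_*$. All the intersections in question have codimension at most $m+2$. By Bertini's theorem they remain irreducible, and $\tilde D+\tilde D_*$ is SNC. In particular $\Sigma_{\tilde D}=\Xi'$.

Distinct components of $\tilde D$ in one $\Gamma$-orbit are disjoint. So $D=\tilde D/\Gamma$ is an SNC divisor on $S$, with dual complex $\Xi'/\Gamma\cong\Xi/G$. We write $D_*=\tilde D_*/\Gamma$.

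{\bf Step 2.} Since $n\ge2\dim S+1$, we can embed $S$ in $\PP^n$. Blow up the components $D_1,D_2,\dots$ of $D$ one after another, and call the result $\mu:W\to\PP^n$. At each stage the strict transform of $S$ is isomorphic to $S$, and it meets the exceptional divisors created so far transversally, along the corresponding $D_i$. The next centre is therefore smooth and transversal to all their intersections.

It follows by induction that the exceptional divisor $E$ of $\mu$ is SNC, and that its strata correspond bijectively to those of $D$. Each stratum of $E$ is obtained from the corresponding stratum of $D$ by taking a projective bundle and then blowing up smooth centres. Hence $\Sigma_E\cong\Xi/G$.

Let $\pi:\tilde E=E\times_D\tilde D\to E$. This is an \'etale $\Gamma$-cover. Its strata $\tilde E_\sigma$ are smooth and irreducible, and they are indexed by the simplices $\sigma$ of $\Xi'$. Their dimensions satisfy
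$$n-m-2\le\dim\tilde E_\sigma=n-1-\dim\sigma\le n-1.$$
Let $F\subset E$ be the preimage of $D\cap D_*$, and put $\tilde F=\pi^{-1}(F)$. Near $F$ the map $E\to D$ is a projective bundle. So $F$ is a smooth irreducible Cartier divisor on $E$, and $\tilde F$ is a smooth irreducible divisor in $\tilde E_{v_0}$ that meets no other component of $\tilde E$.

{\bf Step 3.} Let $L$ be a sufficiently high power of an ample line bundle on $W$, and put $M=L|_E(-F)$. Let $N\subset E$ be the norm divisor of a general section $s$ of $\pi^*M$. If $s_F$ is the section defining $F$, then by Serre vanishing $\Nm(s)s_F^{|\Gamma|}$ extends to a section $f$ of $L^{|\Gamma|}$ on $W$. It does not vanish identically on any stratum of $E$, and its zero set on $E$ is $T=N\cup F$. We claim that
\begin{equation}\label{eq:acyclic}
\tilde h^i(T)=0\quad\text{for } i\le m.
\end{equation}
By (H1) and (H2), we have $\tilde h^i(T)=h^i(T-F)=h^i(N-F)$. So it suffices to show that the restriction $h^i(N)\to h^i(N\cap F)$ is an isomorphism for $i\le m$.

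By Lemma \ref{lem:bertini}, the components of the sets $\tilde E_\sigma\cap N_J$, for $J\neq\emptyset$, form a stratification $P$ of $\pi^{-1}(N)$. The space $|P|$ is a regular cell complex, with one cell $\sigma\times\Delta^J$ for each such component. In the same way, the components of the sets $\tilde F\cap N_J$ form a stratification $Q$ of $\pi^{-1}(N\cap F)$, and $|Q|$ has one cell $\Delta^J$ for each of them. The inclusion of $\tilde F$ in $\tilde E_{v_0}$ gives a map $Q\to P$. By Lemma \ref{lem:poset}, the restriction that we are studying is
$$H^i(|P|/\Gamma)\to H^i(|Q|/\Gamma).$$

First consider the cells with $|J|\le n-m-3$. For these, all the intersections have positive dimension and are irreducible. Let $\cA\subset\Delta^\Gamma$ be the union of the corresponding simplices $\Delta^J$. These cells form the subcomplexes
$$\Xi'\times\cA\subset|P|,\qquad \cA\subset|Q|,$$
and the map between them is the inclusion of $\{v_0\}\times\cA$.

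Every other cell has $n-m-2\le|J|\le n-1$. Its stabilizer acts freely on $J$, and it fixes $\sigma$ pointwise. Since $n$ is admissible, Lemma \ref{lem:simplex} shows that attaching the orbit of such a cell contributes no relative cohomology to the quotient in degrees at most $m+1$. Therefore the restrictions
$$H^i(|P|/\Gamma)\to H^i((\Xi'\times\cA)/\Gamma),\qquad H^i(|Q|/\Gamma)\to H^i(\cA/\Gamma)$$
are isomorphisms for $i\le m$.

It remains to compare $(\Xi'\times\cA)/\Gamma$ with $(\{v_0\}\times\cA)/\Gamma$. The stabilizer $\Gamma_J$ of a simplex $\Delta^J$ of $\cA$ has order at most $|J|<n$. By the choice of $\Gamma$, it acts trivially on $\Xi'$. Filter the pair by the skeleta of $\cA$. Each orbit of simplices then contributes the cohomology of the product of pairs
$$(\Xi',v_0)\times(\Delta^J/\Gamma_J,\ \partial\Delta^J/\Gamma_J).$$
This vanishes in degrees at most $m$, because $\Xi'$ is $m$-connected. So the restriction $H^i((\Xi'\times\cA)/\Gamma)\to H^i(\cA/\Gamma)$ is injective for $i\le m$. It is surjective in all degrees, since the projection to $\cA$ is an equivariant retraction. This proves \eqref{eq:acyclic}.

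{\bf Step 4.} By Corollary \ref{cor:extend} and \eqref{eq:acyclic}, there is a hypersurface $Y\supset D$ with $h^i(Y-D)=0$ for $i\le m+1$. Blow up $W$ along smooth centres until the preimage of $Y$ is SNC. The preimages of $D$ and of $Y$ have dual complexes $\Sigma_1\subset\Sigma_2$, where
$$\Sigma_1\simeq\Sigma_E\cong\Xi/G,\qquad\Sigma_2=\Sigma(\PP^n,Y).$$
By (H1), (H3) and Corollary \ref{cor:dual}, we have $H^i(\Sigma_2,\Sigma_1)=0$ for $i\le m+1$. Hence $H_i(\Sigma_2,\Sigma_1)=0$ for $i\le m$.

Both complexes are simply connected, by Proposition \ref{prop:quotient}(3) and Corollary \ref{cor:cone}. So the inclusion $\Sigma_1\subset\Sigma_2$ is $m$-connected. As $m=d+1$, the spaces $\Sigma_2$ and $\Xi/G$ have the same $d$-type, which is $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Let $n$ be admissible. By Theorem \ref{thm:projective} and Corollary \ref{cor:cone}, every simply connected $d$-type with finite homotopy groups occurs. Conversely, the dual complex of an isolated hypersurface singularity of dimension $n$ is simply connected \cite{step08}, and its reduced rational homology vanishes in degrees at most $n-2$ \cite{abw}. Since $d\le n-2$, its homotopy groups up to degree $d$ are finite by Serre's theorem.
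\end{proof}

\section{Complete intersections and affine varieties}

To reach the optimal dimension, we cut by divisors that are ample on the resolution. Such divisors meet every positive-dimensional stratum, even a stratum that is contracted to a point. We write $\Sigma^{(k)}$ for the $k$-skeleton of $\Sigma$, and $\bigvee_bS^k$ for a bouquet of $b$ spheres.

\begin{lemma}\label{lem:cut}
Let $3\le n<r$. Given an isolated complete intersection singularity of dimension $r$, there is a resolution whose dual complex $\Sigma$ has the following property. For arbitrarily large $b$, the space
$$\Sigma^{(n-1)}\vee\textstyle\bigvee_bS^{n-1}$$
is homotopy equivalent to the dual complex of an isolated complete intersection singularity of dimension $n$. The same statement holds for boundary complexes of smooth affine varieties.
\end{lemma}

\begin{proof}
Represent the singularity by an affine variety $X$ that is smooth outside $0$. Choose a log resolution $\tilde X\to X$ by blow-ups with centres over $0$. After blowing up suitable points, we may assume that $\Sigma$ has dimension $r-1$. There is an effective exceptional divisor $B$ such that $-B$ is very ample.

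For $k\ge1$, choose general sections $u_1,\dots,u_{r-n}$ in a very ample subsystem of $|-kB|$. They are regular functions on $X$ vanishing at $0$, and on $\tilde X$ the divisor of $u_i$ is $kB+H_i$. By Bertini's theorem, $\bigcap H_i$ is smooth of dimension $n$ and transversal to the exceptional divisor. So $X'=X\cap\{u_1=\dots=u_{r-n}=0\}$ is an isolated complete intersection singularity of dimension $n$, with log resolution $\bigcap H_i$.

The stratum of a $j$-simplex of $\Sigma$ has dimension $r-1-j$. Its intersection with $\bigcap H_i$ is irreducible for $j<n-1$ and empty for $j>n-1$. For $j=n-1$ it consists of at least $k^{r-n}$ points. Thus $\Sigma(X',0)$ is $\Sigma^{(n-1)}$ with each $(n-1)$-simplex repeated at least $k^{r-n}$ times. Up to homotopy, each repetition adds a sphere to the bouquet.

For a smooth affine variety, make the same argument with very ample divisors on a smooth projective compactification with SNC boundary. The intersection is closed in the given variety, so it is again affine.
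\end{proof}

The following is a special case of a theorem of Whitehead \cite{whitehead}.

\begin{lemma}\label{lem:whitehead}
Let $K$ and $K'$ be simply connected finite complexes of dimension at most $n-1$ with the same $(n-2)$-type. Then $K\vee\bigvee_cS^{n-1}\simeq K'\vee\bigvee_bS^{n-1}$ for some $b$ and $c$.
\end{lemma}

\begin{proof}
The map from $K'$ to the common $(n-2)$-type is $(n-1)$-connected. So the map from $K$ to it lifts to $K'$. By adding spheres that generate $\pi_{n-1}K'$, we obtain an $(n-1)$-connected map $u:K\vee\bigvee_cS^{n-1}\to K'$. It has a section up to homotopy, because $\dim K'\le n-1$. The kernel of $u_*$ on $H_{n-1}$ is free of finite rank, and by the relative Hurewicz theorem it has a basis of spherical classes. These spheres, together with the section, give a homology equivalence $K'\vee\bigvee_bS^{n-1}\to K\vee\bigvee_cS^{n-1}$. Both spaces are simply connected, so it is a homotopy equivalence.
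\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:icis}]
Assume (1). Then $K$ is a homotopy retract of $\Sigma(X,0)$, so (2) follows from the results of \cite{hamm,step08,abw} recalled in the introduction.

Assume (2). By Serre's theorem, the $(n-2)$-type $K_0$ of $K$ has finite homotopy groups. Put $d=\max(n-2,2)$. By Theorem \ref{thm:hyp}, there is an isolated hypersurface singularity of some dimension $r>n$ whose dual complex has $d$-type $K_0$. Choose its resolution as in Lemma \ref{lem:cut}, with dual complex $\Sigma$. Then $\Sigma^{(n-1)}$ is simply connected and has $(n-2)$-type $K_0$. By Lemma \ref{lem:whitehead},
$$\Sigma^{(n-1)}\vee\textstyle\bigvee_bS^{n-1}\simeq K\vee\bigvee_cS^{n-1}$$
for some $b$ and $c$. We may increase $b$ and $c$ by the same amount, so Lemma \ref{lem:cut} gives (1).
\end{proof}

\begin{cor}
Let $n\ge4$, and let $A_2,\dots,A_{n-2}$ be finite abelian groups. There is an isolated complete intersection singularity of dimension $n$ with $H_i(\Sigma(X,0))\cong A_i$ for $2\le i\le n-2$.
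\end{cor}

\begin{proof}
Take for $K$ the wedge of the Moore spaces $M(A_i,i)$.
\end{proof}

The boundary complex of a smooth affine variety of dimension $n$ has no reduced rational homology below degree $n-1$ \cite{payne}. It is a bouquet of spheres if some boundary component is ample, or if $n=3$ and the compactification is simply connected \cite{danilov}, \cite[\S4.2]{em}. In the simply connected case, the rational condition turns out to be the only general restriction.

\begin{thm}\label{thm:affine}
Let $n\ge3$, and let $K$ be a simply connected finite complex of dimension at most $n-1$. Then $K\vee\bigvee_cS^{n-1}$ is homotopy equivalent, for some $c$, to the boundary complex of a smooth affine variety of dimension $n$ if and only if $\tilde H_i(K,\Q)=0$ for $i\le n-2$.
\end{thm}

\begin{proof}
The condition is necessary by the result just quoted. For sufficiency, repeat the proof of Theorem \ref{thm:icis}, starting from the smooth affine variety $\PP^r-Y$ given by Theorem \ref{thm:projective} and using the affine case of Lemma \ref{lem:cut}.
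\end{proof}

The restriction to admissible dimensions in Theorem \ref{thm:hyp} comes from the strata of the norm divisor where a large subgroup permutes the branches. We do not know whether it reflects a real difference between hypersurfaces and complete intersections.

\begin{quest}
Does Theorem \ref{thm:icis} hold for hypersurface singularities in every dimension $n\ge3$?
\end{quest}

\end{document}
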